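\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm{i}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CN{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the gap bound]{Random matrices: A short proof of the tail bound for gaps between eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Tao and Vu bounded the probability that a given gap in the spectrum of a Wigner matrix, possibly with discrete entries, is much smaller than average. We give a short proof of their theorem in a stronger form: the gap is at most $\delta n^{-1/2}$ with probability $O(\delta)$, for all $\delta\ge\exp(-c\sqrt n)$. The main device is to reveal the rows of the matrix in a random order. The only results on random matrices that we quote are two textbook estimates for singular values.
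\end{abstract}

\maketitle

\section{Introduction}

Let $X_n=(x_{jk})$ be a random real symmetric $n\times n$ matrix, and list its eigenvalues as $\lambda_1\le\dots\le\lambda_n$. This note concerns the chance that the gap $\delta_i:=\lambda_{i+1}-\lambda_i$ is unusually small.

A random variable $\xi$ is \emph{sub-gaussian with moment $m_0$} if $\P(|\xi|\ge t)\le m_0^{-1}e^{-m_0t^2}$ for all $t>0$. We fix such a variable $\xi$, of mean zero and variance one, and work with two models. In both, the entries above the diagonal are independent copies of $\xi$.

\vskip2mm
{\it Wigner matrices.} The diagonal entries are centred, sub-gaussian with moment $m_0$, and independent of each other and of the entries above the diagonal. (See Remark \ref{rem:diag} for diagonals that grow with $n$.)

\vskip2mm
{\it Matrices with fixed diagonal.} The diagonal entries are arbitrary real numbers.

\vskip2mm
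The average gap of a Wigner matrix has order $n^{-1/2}$. For smooth entries, Erd\H{o}s, Schlein and Yau \cite{ESY} proved level repulsion at all smaller scales. For discrete entries a gap can vanish, and Tao and Vu \cite{TVsimple} showed that this is unlikely. The following quantitative form of their result is the first main theorem of Nguyen, Tao and Vu.

\begin{theorem}[{\cite[Theorem 2.1]{NTV}}]\label{thm:NTV}
There is $0<c<1$, depending only on $m_0$, such that for every Wigner matrix $X_n$, every $n^{-c}\le\alpha\le c$ and every $\delta\ge n^{-c/\alpha}$,
$$\sup_{1\le i\le n-1}\P(\delta_i\le\delta n^{-1/2})=O\Big(\frac{\delta}{\sqrt\alpha}\Big).$$
\end{theorem}

The proof in \cite{NTV} reduces the problem to showing that eigenvectors have no arithmetic structure. The difficulty then is that the rows of $X_n$ are dependent. It is met with Vershynin's regularized least common denominator \cite{Ver}, which examines a vector on blocks of $\alpha n$ coordinates. This calls for a small ball theorem from \cite{RV}, nets assembled block by block from lattice points, and separate results on compressible vectors and on delocalization.

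Jain, Sah and Sawhney \cite{JSS} introduced a median version of the regularized denominator, which they combined with an inequality of Miroshnikov and Rogozin. They pointed out that it can be substituted in \cite{NTV}, with a likely gain in the bounds. Campos, Jenssen, Michelen and Sahasrabudhe \cite[Theorem 1.3]{CJMS} proved the bound $O(\delta)+2e^{-cn}$ for iid entries on and above the diagonal, building on their much longer argument \cite{CJMS0} for the singularity problem. See \cite{Ng,SW} for further work on clusters of eigenvalues and on entries with different laws.

Our aim is a proof of Theorem \ref{thm:NTV} that needs none of this machinery. We keep the reduction to eigenvectors and replace what follows it. The whole argument is in Sections \ref{sec:strategy} and \ref{sec:main}.

\section{Main results}

The parameter $\alpha$ plays no role in our argument, and we obtain the following.

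\begin{theorem}[A single gap]\label{thm:single}
There is $c>0$, depending only on $m_0$, such that for every Wigner matrix $X_n$ and every $\delta\ge\exp(-c\sqrt n)$,
$$\sup_{1\le i\le n-1}\P(\delta_i\le\delta n^{-1/2})=O(\delta).$$
\end{theorem}

This contains Theorem \ref{thm:NTV}. Indeed, with $c=1/5$ in that theorem, we have $\delta\le\delta/\sqrt\alpha$ and $\delta\ge\exp(-n^{1/5}\log n)$, which lies in the range above for large $n$. A union bound over $i$ also gives

\begin{corollary}
A Wigner matrix has simple spectrum with probability at least $1-O(\exp(-c\sqrt n))$ for some $c>0$.
\end{corollary}

With half a page more, the method handles several gaps.

\begin{theorem}[Several gaps]\label{thm:several}
For each $l\ge1$ there is $c>0$, depending only on $m_0$ and $l$, such that for every Wigner matrix $X_n$ and every $\delta\ge\exp(-c\sqrt n)$,
$$\sup_{1\le i\le n-l}\P(\lambda_{i+l}-\lambda_i\le\delta n^{-1/2})=O_l\big(\delta^{l(l+1)/2}\big).$$
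\end{theorem}

This contains \cite[Theorem 2.4]{NTV}, where the exponent is $\sum_{k=1}^l2^{\lfloor\log_2k\rfloor}\le l(l+1)/2$. Our contribution is the proof rather than the bounds. We do not recover the exponential error term of \cite{CJMS}, nor do we treat the models with non-zero mean in \cite{NTV}.

The diagonal enters the proof only through the operator norm, so it is convenient to prove the following statement.

\begin{theorem}[Fixed diagonal]\label{thm:fixed}
There is $c>0$, depending only on $m_0$, with the following property. If $X_n$ has fixed diagonal, $K\ge1$ and $\delta\ge\exp(-c\sqrt n/K^2)$, then
$$\sup_{1\le i\le n-1}\P\big(\delta_i\le\delta n^{-1/2}\text{ and }\|X_n\|\le K\sqrt n\big)=O(K^2\delta).$$
\end{theorem}

To deduce Theorem \ref{thm:single}, condition on the diagonal and take $K$ to be a large constant. By Fact \ref{fact}(a) below, the norm bound fails with probability at most $4e^{-n}=O(\delta)$.

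\begin{remark}\label{rem:diag}
The definition in \cite{NTV} includes the bound $n^{1-o(1)}$ on the diagonal variances. This is automatic once the sub-gaussian moments, on which the constants depend, are fixed. If instead the diagonal is allowed to grow with $n$, the proof in \cite{NTV} requires that $\|X_n\|\le10\sqrt n$ with probability $1-\exp(-\Theta(n))$. The deduction just given applies to every such diagonal.

Theorem \ref{thm:fixed} also reaches diagonals for which that requirement fails. Suppose only that each $x_{jj}/\sqrt{n/\log n}$ is sub-gaussian with moment $m_0$. Put $K:=L+n^{-1/2}\max_j|x_{jj}|$, with $L$ as in Fact \ref{fact}. Then $\P(K>L+t)\le m_0^{-1}n^{1-m_0t^2}$, so $\E K^2=O(1)$ and $\P(K>n^{1/8})=O(\exp(-n^{1/4}))$. Condition on the diagonal and apply Fact \ref{fact}(a) to the off-diagonal part. This gives the bound $O(\delta)$ for all $\delta\ge\exp(-cn^{1/4})$, which again covers the range of Theorem \ref{thm:NTV}.
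\end{remark}

\section{Proof strategy}\label{sec:strategy}

From now on $X=X_n$ has fixed diagonal. We write $Y$ for a vector of independent copies of $\xi$, independent of $X$. Following \cite[Section 4]{NTV}, we reduce Theorem \ref{thm:fixed} to a statement about eigenvectors.

\begin{theorem}\label{thm:vectors}
There are $b,c>0$, depending only on $m_0$, such that for each $K\ge1$ the following holds with probability $1-O(e^{-cn})$. If $\|X\|\le K\sqrt n$, then every unit eigenvector $v$ of $X$
\begin{enumerate}
\item[(i)] has at least $bn$ coordinates of absolute value at least $1/(10K\sqrt n)$, and
\item[(ii)] satisfies $\P_Y(|Y\cdot v|\le\eps)=O(K\eps)$ for all $\eps\ge\exp(-c\sqrt n/K^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:fixed}, assuming Theorem \ref{thm:vectors}]
Let $\CE$ be the event in question, and let $u$ be a unit eigenvector for $\lambda_i(X)$. Let $X^{(j)}$ be $X$ without its $j$th row and column. Let $Y_j$ and $u^{(j)}$ be the $j$th column of $X$ and the vector $u$, each without its $j$th entry. Then
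\begin{equation}\label{eq:minor}
(X^{(j)}-\lambda_i(X))u^{(j)}+u_jY_j=0.
\end{equation}
Choose a unit eigenvector $v^{(j)}$ for $\lambda_i(X^{(j)})$, as a measurable function of $X^{(j)}$. Taking the inner product of \eqref{eq:minor} with $v^{(j)}$ and using Cauchy interlacing, we get
$$|u_j|\,|Y_j\cdot v^{(j)}|\le\lambda_i(X^{(j)})-\lambda_i(X)\le\delta_i.$$
So if $\CE$ holds and $u$ satisfies (i), then at least $bn$ of the events
$$\CF_j:=\big\{\|X^{(j)}\|\le2K\sqrt{n-1}\text{ and }|Y_j\cdot v^{(j)}|\le10K\delta\big\}$$
occur. By Markov's inequality,
\begin{equation}\label{eq:markov}
\P(\CE)\le\frac1{bn}\sum_{j=1}^n\P(\CF_j)+O(e^{-cn}).
\end{equation}
Since $Y_j$ is independent of $X^{(j)}$, we may apply (ii) to $X^{(j)}$, with $2K$ in place of $K$. For $\delta\ge\exp(-c\sqrt n/(8K^2))$ this gives $\P(\CF_j)=O(K^2\delta+e^{-cn})$. In this range $e^{-cn}\le\delta$, and the theorem follows.
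\end{proof}

To prove (ii) we show that the characteristic function of $Y\cdot v$ stays small up to very high frequencies. As in Rudelson and Vershynin \cite{RV}, we look at the first frequency where this fails and take a union bound. Two observations keep the argument short.

First, if the rows of $X$ are revealed one at a time, the fresh entries of row $k$ are those in the columns whose rows are still hidden. Jain, Sah and Sawhney \cite{JSS} reveal rows in this way, in an order built from their median denominator. We take a \emph{random} order and apply Jensen's inequality, much as in Radhakrishnan's proof of Bregman's theorem \cite{Rad}. The fresh columns then form a random set, and the average of a product over a random set can be computed exactly. Thus no information about blocks of coordinates is needed.

Second, the quantity that measures the characteristic function obeys the triangle inequality. This forces any two bad vectors in the same small cube to be close, so one bad vector from each cube already forms a net.

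\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $x_S$ for the vector obtained from $x$ by setting the coordinates outside $S\subset[n]$ to zero. Implied constants depend only on $m_0$, except in Section \ref{sec:several}. We assume that $n$ is large, as all our theorems are trivial for bounded $n$. The two estimates that we quote are \cite[Corollary 4.4.8 and Theorem 4.6.1]{HDP}.

\begin{fact}\label{fact}
There is $L\ge1$, depending only on $m_0$, such that the following hold.
\begin{enumerate}
\item[(a)] An $n\times n$ Wigner matrix has norm at most $L\sqrt n$ with probability at least $1-4e^{-n}$.
\item[(b)] Let $G$ be an $N\times m$ matrix of independent copies of $\xi$, and let $t\ge0$. With probability at least $1-2e^{-t^2}$, we have $\|Gx\|\ge(\sqrt N-L\sqrt m-Lt)\|x\|$ for all $x\in\R^m$.
\end{enumerate}
\end{fact}

Theorem \ref{thm:vectors} is proved in Section \ref{sec:main}, and Theorem \ref{thm:several} in Section \ref{sec:several}.

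\section{Eigenvectors of Wigner matrices: proof of Theorem \ref{thm:vectors}}\label{sec:main}

Let $\phi(t):=\E e^{\ii t\xi}$, and let $\zeta$ be the difference of two independent copies of $\xi$. For $x\in\R^n$ define $D(x)\ge0$ by
$$D(x)^2:=\sum_{j=1}^n\big(1-|\phi(x_j)|^2\big)=2\sum_{j=1}^n\E\sin^2(\zeta x_j/2).$$
For random signs, $D(x)$ is comparable to the distance from $x$ to $\pi\mathbb Z^n$. Similar quantities appear in \cite{TVcirc,LTV}.

The function $D$ is even and continuous, and it has three further properties:
\begin{gather}
\prod_{j=1}^n|\phi(x_j)|\le e^{-D(x)^2/2},\label{eq:char}\\
D(x-y)\le D(x)+D(y),\label{eq:triangle}\\
D(x)\ge\|x\|/2\quad\text{whenever }\|x\|_\infty\le a,\label{eq:local}
\end{gather}
where $a\in(0,1]$ depends only on $m_0$. The first follows from $s\le e^{s-1}$ with $s=|\phi(x_j)|^2$. The second follows from $|\sin(s-t)|\le|\sin s|+|\sin t|$ and Minkowski's inequality. The third follows from $1-|\phi(t)|^2=\E(1-\cos t\zeta)\ge t^2-t^4\E\zeta^4/24$.

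Fix $K\ge1$. Call $x\ne0$ a \emph{near-eigenvector} if
$$\|(X-\lambda)x\|\le\min(\|x\|,1)\quad\text{for some }\lambda\in[-K\sqrt n,K\sqrt n].$$
If $x$ is a near-eigenvector, so is $tx$ for $0<t\le1$. Exact eigenvectors would suffice for Theorem \ref{thm:vectors}; the extra room is used only in Section \ref{sec:several}.

\subsection{Short vectors}
We begin with a standard block argument; compare \cite{DLL} and the compressible cases in \cite{NTV}.

\begin{lemma}\label{lem:short}
There are $b,c\in(0,1)$, depending only on $m_0$, such that the following holds with probability $1-O(e^{-cn})$. If $\|X\|\le K\sqrt n$, then every near-eigenvector $x$ has at least $bn$ coordinates of absolute value at least $\|x\|/(10K\sqrt n)$, and
\begin{equation}\label{eq:short}
D(x)\ge\frac{\|x\|}{20K}\quad\text{if }\|x\|\le a\sqrt{bn}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m:=\lceil bn\rceil$ and $t:=\sqrt n/(8L)$. Take $b$ so small that $\sqrt{n-m}-L\sqrt m\ge\frac58\sqrt n$ and $\binom nm\le e^{t^2/2}$. For $|S|=m$, the submatrix $X_{S^c\times S}$ has independent entries. By Fact \ref{fact}(b) and a union bound, with probability at least $1-2e^{-t^2/2}$ each of these submatrices has least singular value at least $\sqrt n/2$.

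Let $S$ index the $m$ largest coordinates of $x$ in absolute value. The coordinates of $(X-\lambda)x$ in $S^c$ give
$$\tfrac12\sqrt n\,\|x_S\|\le2K\sqrt n\,\|x_{S^c}\|+\|x\|.$$
For $n\ge16$ this implies $\|x\|\le\|x_S\|+\|x_{S^c}\|\le5K\|x_{S^c}\|+\|x\|/2$, so that $\|x_{S^c}\|\ge\|x\|/(10K)$.

Each coordinate in $S$ has absolute value at least $\|x_{S^c}\|/\sqrt n$, which is the first claim. If $\|x\|\le a\sqrt{bn}$, then $\|x_{S^c}\|_\infty\le\|x\|/\sqrt m\le a$. Hence $D(x)\ge D(x_{S^c})\ge\|x_{S^c}\|/2$ by \eqref{eq:local}.
\end{proof}

This proves Theorem \ref{thm:vectors}(i). Now set
$$R_0:=a\sqrt{bn},\qquad\gamma:=\frac1{20K},\qquad r:=\frac{10^{-6}R_0}{K^2}.$$
Note that $r<\gamma R_0$. We shall prove (ii) for all $\eps\ge e^{-r/2}$. This is trivial if $r<1$, so we assume $r\ge1$; in particular $r,K\le\sqrt n$.

\begin{definition}
A vector $y\in\R^n$ is \emph{poor} if $D(ty)\ge\min(\gamma t\|y\|,r)$ for all $0\le t\le1$.
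\end{definition}

This condition plays the part of a lower bound on the least common denominator of \cite{RV}.

\subsection{Small ball probability}
The second estimate below is the key step. It says that $Xy$ is as spread out as if the rows of $X$ were independent.

\begin{lemma}\label{lem:ball}
Let $y$ be a fixed poor vector with $0<\|y\|\le e^r$. Let $\sigma\ge r$ and $\theta:=\sigma/(\gamma\|y\|)$. Then for every $w\in\R^n$,
$$\P(|Y\cdot y|\le\sigma)\le9\theta\qquad\text{and}\qquad\P(\|Xy-w\|\le\sigma\sqrt n)\le(40\theta)^n.$$
\end{lemma}

\begin{proof}
Let $h$ be a standard gaussian variable. For $I\subset[n]$ and $0<p\le1$ put
$$Q(I):=\E\prod_{j\in I}|\phi(hy_j/\sigma)|,\qquad F(p):=\E\exp\Big(-\frac p2D(hy/\sigma)^2\Big).$$
Since $e^{-s^2/2}=\E e^{\ii hs}$, for independent copies $\xi_j$ of $\xi$ and every $z\in\R$ we have
\begin{equation}\label{eq:Q}
\E\exp\Big(-\frac1{2\sigma^2}\Big(z+\sum_{j\in I}\xi_jy_j\Big)^2\Big)\le Q(I).
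\end{equation}
As $y$ is poor and $\sigma\ge r$, we have $D(hy/\sigma)\ge\min(|h|/\theta,r)$ whenever $|h|\le r$. Therefore
$$F(p)\le\E e^{-ph^2/(2\theta^2)}+e^{-pr^2/2}+\P(|h|>r)\le\frac\theta{\sqrt p}+2e^{-pr^2/2}.$$
The hypotheses give $\theta\ge e^{-r}$, so
\begin{equation}\label{eq:F}
F(p)\le\frac{3\theta}{\sqrt p}\exp\big((r-pr^2/2)_+\big).
\end{equation}
In particular $F(1)\le3\sqrt e\,\theta$. By \eqref{eq:Q} and \eqref{eq:char},
$$\P(|Y\cdot y|\le\sigma)\le\sqrt e\,Q([n])\le\sqrt e\,F(1)\le9\theta.$$

For the second estimate, take distinct numbers $\tau_1,\dots,\tau_n\in[0,1]$ and set
$$I_k:=\{j:\tau_j<\tau_k\},\qquad Z_k:=(x_{kj})_{j\in I_k},\qquad f_k:=\exp\Big(-\frac{(Xy-w)_k^2}{2\sigma^2}\Big).$$
The vectors $Z_k$ are independent, and $f_k$ depends only on those $Z_j$ with $\tau_j\ge\tau_k$. Integrate the product $\prod_kf_k$ over the $Z_k$ in increasing order of $\tau_k$. When the turn of $Z_k$ comes, $f_k$ is the only remaining factor that involves it, and by \eqref{eq:Q} the integral of $f_k$ over $Z_k$ is at most the constant $Q(I_k)$. Hence
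\begin{equation}\label{eq:order}
\P(\|Xy-w\|\le\sigma\sqrt n)\le e^{n/2}\,\E\prod_{k=1}^nf_k\le e^{n/2}\prod_{k=1}^nQ(I_k).
\end{equation}

Now choose the $\tau_k$ independently and uniformly from $[0,1]$. Given $\tau_k=p$, the set $I_k$ contains each $j\ne k$ independently with probability $p$. Using $1-p+ps\le e^{-p(1-s^2)/2}$ for $0\le s\le1$, we obtain
$$\E\big(Q(I_k)\mid\tau_k=p\big)=\E\prod_{j\ne k}\big(1-p+p|\phi(hy_j/\sigma)|\big)\le\sqrt e\,F(p),$$
where the factor $\sqrt e$ accounts for the missing index $k$. By Jensen's inequality and \eqref{eq:F},
$$\E\log Q(I_k)\le\frac12+\log(3\theta)+\int_0^1\Big(\frac12\log\frac1p+(r-pr^2/2)_+\Big)\,dp\le\log(3\theta)+2.$$
So $\prod_kQ(I_k)\le(3e^2\theta)^n$ for some choice of the $\tau_k$. Insert this choice in \eqref{eq:order} and note that $3e^{5/2}<40$.
\end{proof}

\subsection{Long vectors}

\begin{proposition}\label{prop:poor}
With probability $1-O(e^{-cn})$ the following holds. If $\|X\|\le K\sqrt n$, then every near-eigenvector of norm at most $e^r$ is poor.
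\end{proposition}

\begin{proof}
Consider the deterministic set
$$\Sigma:=\{y\in\R^n: y\text{ is poor},\ R_0\le\|y\|\le e^r,\ D(y)\le r\}.$$
Tile $\R^n$ by half-open cubes of side $a$. Form $\CN\subset\Sigma$ by choosing one point of $\Sigma$ from each cube that meets $\Sigma$.

Suppose that $\|X\|\le K\sqrt n$, that the conclusion of Lemma \ref{lem:short} holds, and that some near-eigenvector $z$ of norm at most $e^r$ is not poor. By \eqref{eq:short}, $D(tz)\ge\gamma t\|z\|$ for $0\le t\le t_0:=R_0/\|z\|$. As $z$ is not poor, $D(tz)<r$ for some $t\in(t_0,1]$. On the other hand $D(t_0z)\ge\gamma R_0>r$. By continuity there is a first $s\in(t_0,1]$ with $D(sz)=r$. Then $x:=sz$ is a near-eigenvector that belongs to $\Sigma$.

Let $y\in\CN$ lie in the same cube as $x$. By \eqref{eq:local} and \eqref{eq:triangle},
$$\|x-y\|\le2D(x-y)\le4r.$$
Round the number $\lambda$ attached to $x$ towards zero, to a multiple $\mu$ of $e^{-r}$. Then $\|(X-\mu)x\|\le2$ and $\|X-\mu\|\le2K\sqrt n$, so
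\begin{equation}\label{eq:witness}
\|Xy-\mu y\|\le8Kr\sqrt n+2\le10Kr\sqrt n.
\end{equation}

It remains to bound the probability that \eqref{eq:witness} holds for some pair $(y,\mu)$. There are at most $3K\sqrt n\,e^r$ values of $\mu$. Split $\CN$ into at most $3r$ shells $R\le\|y\|<2R$, where $R=R_0,2R_0,4R_0,\dots$. The cubes that meet one such shell lie in the ball of radius $2R+a\sqrt n\le3R/\sqrt b$. A ball of radius $\rho$ has volume at most $(5\rho/\sqrt n)^n$, so the shell contains at most $(15R/R_0)^n$ points of $\CN$.

For each of these points and each $\mu$, apply Lemma \ref{lem:ball} with $\sigma=10Kr$ and $w=\mu y$. It shows that \eqref{eq:witness} has probability at most
$$(8000K^2r/R)^n=(0.008R_0/R)^n.$$
The total probability is therefore at most $9Kr\sqrt n\,e^r(0.12)^n$. Since $r,K\le\sqrt n$, this is $O(e^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}(ii)]
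Suppose that $\|X\|\le K\sqrt n$ and that the conclusion of Proposition \ref{prop:poor} holds. If $v$ is a unit eigenvector, then $y:=e^rv$ is poor. For $\eps\ge e^{-r/2}$ we have $\sigma:=e^r\eps\ge e^{r/2}\ge r$. Lemma \ref{lem:ball} now gives
$$\P_Y(|Y\cdot v|\le\eps)\le9\eps/\gamma=180K\eps.\qedhere$$
\end{proof}

This completes the proofs of Theorems \ref{thm:fixed}, \ref{thm:single} and \ref{thm:NTV}.

\section{Several gaps: proof of Theorem \ref{thm:several}}\label{sec:several}

As in \cite{ESY,NTV}, we pass to successive minors. In this section $K$ is a constant, and all other constants may depend on $K$ and $l$. Let
$$\CE_l:=\big\{\lambda_{i+l}(X)-\lambda_i(X)\le\delta n^{-1/2}\text{ and }\|X\|\le K\sqrt n\big\}.$$
By Fact \ref{fact}(a) it is enough to show, for every fixed diagonal, that $\P(\CE_l)=O(\delta^{l(l+1)/2})$ when $\exp(-c\sqrt n)\le\delta\le1$. We use induction on $l$, the case $l=0$ being trivial.

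Let $V_j$ be spanned by orthonormal eigenvectors of $X^{(j)}$ with indices $i,\dots,i+l-1$, and let $P_j$ be the orthogonal projection onto $V_j$. By interlacing, the corresponding eigenvalues lie in $[\lambda_i(X),\lambda_{i+l}(X)]$. So $\CE_l$ implies
$$\CE^{(j)}:=\big\{\lambda_{i+l-1}(X^{(j)})-\lambda_i(X^{(j)})\le\delta(n-1)^{-1/2}\text{ and }\|X^{(j)}\|\le2K\sqrt{n-1}\big\}.$$
Applying $P_j$ to \eqref{eq:minor} shows that $\CE_l$ also implies $|u_j|\,\|P_jY_j\|\le\delta n^{-1/2}$. Exactly as in \eqref{eq:markov},
\begin{equation}\label{eq:markov2}
\P(\CE_l)\le\frac1{bn}\sum_{j=1}^n\P\big(\CE^{(j)}\text{ and }\|P_jY_j\|\le10K\delta\big)+O(e^{-cn}).
\end{equation}

By induction, $\P(\CE^{(j)})=O(\delta^{l(l-1)/2})$. Condition on a minor $X^{(j)}$ that satisfies $\CE^{(j)}$ and the conclusion of Proposition \ref{prop:poor}. Here $\gamma$ and $r$ are the parameters belonging to $n-1$ and $2K$, and we may assume $\delta\ge e^{-r/2}$.

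Let $g$ be a standard gaussian vector in $V_j$. If $0<\|g\|\le r$, then $x:=g/\delta$ satisfies $\|x\|\le e^r$ and
$$\|(X^{(j)}-\lambda_i(X^{(j)}))x\|\le\|g\|/\sqrt{n-1}\le\min(\|x\|,1).$$
Thus $x$ is poor, and $D(g/\delta)\ge\min(\gamma\|g\|/\delta,r)$. By \eqref{eq:char},
\begin{align*}
\E_{Y_j}e^{-\|P_jY_j\|^2/(2\delta^2)}&=\E_g\E_{Y_j}e^{\ii Y_j\cdot g/\delta}\le\E_ge^{-D(g/\delta)^2/2}\\
&\le(\delta/\gamma)^l+e^{-r^2/2}+\P(\|g\|>r).
\end{align*}
The last term is at most $2^{l/2}e^{-r^2/4}$, so the right side is $O(\delta^l)$. By Markov's inequality, the event $\|P_jY_j\|\le10K\delta$ has conditional probability $O(\delta^l)$. Each summand in \eqref{eq:markov2} is therefore $O(\delta^{l(l-1)/2+l}+e^{-cn})=O(\delta^{l(l+1)/2})$, which closes the induction. \qed

\begin{thebibliography}{99}

\bibitem{CJMS0} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{The singularity probability of a random symmetric matrix is exponentially small}, arXiv:2105.11384.

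\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{The least singular value of a random symmetric matrix}, arXiv:2203.06141.

\bibitem{DLL} Y. Dekel, J. R. Lee and N. Linial, \emph{Eigenvectors of random graphs: nodal domains}, Random Structures Algorithms 39 (2011), 39--58.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, \emph{Wegner estimate and level repulsion for Wigner random matrices}, arXiv:0811.2591.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, \emph{On the smallest singular value of symmetric random matrices}, arXiv:2011.02344.

\bibitem{LTV} G. Livshyts, K. Tikhomirov and R. Vershynin, \emph{The smallest singular value of inhomogeneous square random matrices}, Ann. Probab. 49 (2021), 1286--1309.

\bibitem{Ng} H. Nguyen, \emph{Random matrices: overcrowding estimates for the spectrum}, arXiv:1709.06682.

\bibitem{NTV} H. Nguyen, T. Tao and V. Vu, \emph{Random matrices: tail bounds for gaps between eigenvalues}, arXiv:1504.00396.

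\bibitem{Rad} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A 77 (1997), 161--164.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{SW} Z. Song and H. Wang, \emph{The eigenvalue gap of inhomogeneous symmetric discrete random matrix}, arXiv:2503.08139.

\bibitem{TVcirc} T. Tao and V. Vu, \emph{Random matrices: the circular law}, Commun. Contemp. Math. 10 (2008), 261--307.

\bibitem{TVsimple} T. Tao and V. Vu, \emph{Random matrices have simple spectrum}, arXiv:1412.1438.

\bibitem{Ver} R. Vershynin, \emph{Invertibility of symmetric random matrices}, Random Structures Algorithms 44 (2014), 135--182.

\bibitem{HDP} R. Vershynin, \emph{High-Dimensional Probability}, first edition, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
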